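\documentclass{elsart1p}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\begin{frontmatter}
\title{Stable and causal thermodynamics of the extended
Polyakov--Nambu--Jona-Lasinio model with a covariant vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a regularization of the medium terms of the three-flavor
Polyakov--Nambu--Jona-Lasinio model that leaves a given vacuum regularization,
such as Pauli-Villars, unchanged. In the mean field approximation with a real
Polyakov loop, we prove that at all temperatures and chemical potentials the
pressure is convex, the entropy is positive, the speed of sound does not exceed
that of light, and the dynamical masses exceed the current ones. The masses,
the Polyakov loop and the pressure have the correct high temperature limits.
Without the Polyakov loop, $c_s^2\le 1/3$ everywhere.
\end{abstract}
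\end{frontmatter}

\section{Introduction}

The three-flavor Nambu--Jona-Lasinio (NJL) model with 't Hooft and eight-quark
interactions \cite{Osipov,Hiller}, coupled to the Polyakov loop $\phi$ (PNJL)
through a polynomial \cite{Ratti} or logarithmic \cite{Roessner} potential
$\mathcal U$, needs a prescription for its medium integrals. If they are cut off
at a fixed momentum, the Stefan-Boltzmann limit is lost and sound can become
superluminal \cite{Xue,Pasqualotto}. If they are left unregularized, the
dynamical masses $M_f$ fall below the current masses $m_f$.

Moreira, Hiller, Osipov and Blin \cite{Moreira,MoreiraLong} kept a covariant
Pauli-Villars (PV) regulator in all terms, integrated the gap equations over the
mass, and chose the integration constant suitably. They obtained the correct
limits of the pressure, the masses and the loop as $T\to\infty$. Bratovic,
Hatsuda and Weise \cite{Bratovic} obtained the first two limits by treating the
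quarks above a noncovariant three-momentum cutoff as free. Neither construction
was shown to be thermodynamically stable or causal. Renormalization group
consistency \cite{Braun} removes the superluminal sound found with a fixed
cutoff but brings back $M_f<m_f$. Tang, Lin and Wang \cite{Tang} therefore
recently called for a better interpolation between the vacuum and thermal
regulators. For a covariant nonlocal model at $\mu=0$, Yu and Wang \cite{Yu}
certified positive entropy and heat capacity at all $T$ for one fit, but found
$c_s^2>1$ in that same fit.

Here we give a scheme that meets all these requirements at once, for a general
vacuum regulator, and prove that it does so for all $T$ and $\mu_f$. We also
show that the PV scheme of \cite{Moreira} is not stable at high density. We take
the integration over the mass from \cite{Hiller,Moreira}, and the free hard
quarks from \cite{Bratovic}. The new elements are a mass dependent thermal
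cutoff fixed by the vacuum, and an inequality that controls the negative entropy
of the Polyakov potential.

Let $\sigma_f=-h_f=-2\langle\bar ff\rangle$, $N_c=3$, $m_f>0$ and
\begin{equation}
W(\sigma)=\frac G4|\sigma|^2-\frac{\kappa}{32}\sigma_u\sigma_d\sigma_s
+\frac{g_1}{32}|\sigma|^4+\frac{g_2}{16}\sum_f\sigma_f^4 .
\end{equation}
The stationary phase equations of \cite{Moreira} are $M-m=2\nabla W$, that is,
\begin{equation}\label{spa}
M_u-m_u=G\sigma_u-\frac{\kappa}{16}\sigma_d\sigma_s
+\frac{g_1}{4}\sigma_u|\sigma|^2+\frac{g_2}{2}\sigma_u^3
\end{equation}
and its permutations. We assume $G>0$, $\kappa\le0$, $g_1\ge0$, $g_1+2g_2\ge0$,
and that the Hessian of $W$ is uniformly positive definite. Its lowest
eigenvalue is at least
$G/2-|\kappa||\sigma|/(16\sqrt3)+\gamma|\sigma|^2/8$, with
$\gamma=g_1+6\min(g_2,0)$, so $\kappa^2<192\,G\gamma$ is sufficient. This holds
for the PV set III of \cite{MoreiraLong} ($G=10.92$, $\kappa=-1001$, $g_1=1000$,
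$g_2=-47$, $\Lambda=0.851$, in GeV units). The interaction part of the potential
is then, up to a constant,
\begin{equation}
V_{st}(M)=\max_\sigma\left[\tfrac12(M-m)\cdot\sigma-W(\sigma)\right].
\end{equation}
It grows faster than linearly, and $\nabla V_{st}=\sigma/2$, where $\sigma$
solves (\ref{spa}).

The vacuum regulator enters through the gap equation
$\sigma_f=3M_fJ_0(M_f^2)/(2\pi^2)$. We require only that $J_0(t)$ be continuous,
positive and nonincreasing for $t\ge0$, with $\sqrt t\,J_0(t)$ bounded. This
covers the proper time scheme, the three-momentum cutoff, and the PV function of
\cite{Moreira},
\begin{equation}\label{pv}
J_0^{PV}(t)=\Lambda^2-t\ln\left(1+\frac{\Lambda^2}{t}\right)
=\int_0^{\Lambda^2}\frac{k\,dk}{k+t}.
\end{equation}
We define the thermal cutoff $E_*(t)>\sqrt t$ by
\begin{equation}\label{match}
4\int_{\sqrt t}^{E_*(t)}dE\,\sqrt{E^2-t}=J_0(t),
\end{equation}
and the number of states below the energy $E$, per color and volume, by
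\begin{equation}\label{N}
3\pi^2N_f(E;M)=(E^2-m_f^2)_+^{3/2}
-\frac32\int_{m_f^2}^{M^2}dt\,(E^2-t)_+^{1/2}\,\Theta(E_*(t)-E).
\end{equation}
Here $x_+=\max(x,0)$ and $\Theta$ is the step function. Without $\Theta$ the
right side would be the usual $(E^2-M^2)_+^{3/2}$.

We take $\phi=\overline\phi\in[0,1]$. The equality holds at $\mu_f=0$ by charge
conjugation, and is the mean field prescription of \cite{Roessner,Bratovic} at
$\mu_f\ne0$. With $y=(E-\mu)/T$, a species with counting function $N$ has the
pressure
\begin{align}
P[N,\phi](T,\mu)&=T\int F_\phi(y)\,dN(E)=3\int_0^\infty dE\,N\,\tilde n_\phi(y),
\label{P}\\
F_\phi(y)&=\ln\left(1+3\phi e^{-y}+3\phi e^{-2y}+e^{-3y}\right),\qquad
\tilde n_\phi=-F_\phi'/3 .\nonumber
\end{align}
The thermodynamic potential is
\begin{align}\label{Omega}
\Omega={}&V_{st}(M)-\frac{3}{8\pi^2}\sum_f\int_0^{M_f^2}dt\,J_0(t)
+\mathcal U(\phi,T)\nonumber\\
&-\sum_{f,\pm}\Big(P[\chi N_f,\phi]+P[(1-\chi)N_f,1]\Big)(T,\pm\mu_f),
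\end{align}
where $N_f=N_f(E;M_f)$, $\chi(E)=\min\{1,(\Lambda/E)^\delta\}$ and
$0\le\delta\le4/3$. For $\delta=0$ all quarks couple to the loop. For $\delta>0$
the hard ones gradually decouple from it, as they do in \cite{Moreira}. The
pressure is $p=-\min\Omega$, the minimum being taken over $M_f\ge0$ and
$0\le\phi\le1$.

The second line of (\ref{Omega}) vanishes at $T=\mu_f=0$, so vacuum fits are
unaffected. For a three-momentum vacuum cutoff one has $E_*^2=t+\Lambda^2$, and
the case $\delta=0$ is the scheme of \cite{Bratovic}.

\section{Results}

Let $x=(T,\mu_u,\mu_d,\mu_s)$. Then $\nabla p=(\mathcal S,n_u,n_d,n_s)$ consists
of the entropy and quark densities, and $w=x\cdot\nabla p$ is the enthalpy
density. Let $H$ be the Hessian of $p$. An adiabatic compression multiplies all
densities by a common factor, which gives
\begin{equation}\label{cs}
c_s^2=\frac{\nabla p\cdot H^{-1}\nabla p}{w}.
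\end{equation}
We let $\mathcal U$ be smooth, except that it may tend to $+\infty$ as
$\phi\to1$. We call it \emph{admissible} if, for some $\theta\in[0,0.54]$ and
all $\phi$ and $T>0$,
\begin{equation}\label{adm}
\partial_T^2\,\mathcal U\le0,\qquad
T\partial_T^2\,\mathcal U\le\partial_T\,\mathcal U,\qquad
T\partial_T\,\mathcal U\le\theta\,\phi\,\partial_\phi\,\mathcal U .
\end{equation}

\medskip\noindent\textbf{Theorem.}
\emph{The following statements hold for all $T>0$ and all real $\mu_f$.}
\begin{enumerate}
\item[(a)] \emph{The minimum of $\Omega$ exists and solves the mass gap
equations. At the minimum $\langle\bar ff\rangle<0$ and $M_f>m_f$. As
$T\to\infty$, $M_f\to m_f$ uniformly in the $\mu_f$.}
\item[(b)] \emph{For admissible $\mathcal U$, the pressure is convex in $x$.
Wherever it is twice differentiable, $H$ is positive definite, $\mathcal S>0$
and $0<c_s^2\le1$. Without the Polyakov loop ($\phi\equiv1$, $\mathcal U=0$),
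the same holds with $c_s^2\le1/3$.}
\item[(c)] \emph{The potentials of \cite{Ratti} and \cite{Roessner} are
admissible for every $T_0$. For both, as $T\to\infty$ at fixed $\mu_f$,}
\[
\phi\to1,\qquad \frac{p}{T^4}\to\frac{7\pi^2}{20}+u_0,
\]
\emph{where $u_0$ is the pure gauge value, $1.75$ and $1.755$ respectively. For
$\delta>0$ the quark term in the equation for $\phi$ is $O(T^{4-\delta})$. For
$\delta>1$ the polynomial potential gives $\phi<1$ at large $T$, so the
constraint $\phi\le1$ is inactive there.}
\end{enumerate}
By convexity, $p$ is twice differentiable almost everywhere. The term
$7\pi^2/20$ corresponds to the $31.5$ quark degrees of freedom.

\subsection{Dynamical masses}

The function $F_\phi$ is the logarithm of a partition sum for an occupation
number $j=0,1,2,3$ with weights $1,3\phi,3\phi,1$. Hence
$v=F_\phi''=\mathrm{Var}(j)$ lies in $(0,9/4]$, and
$\tilde n_\phi(-y)=1-\tilde n_\phi(y)$. It follows that
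\begin{align}\label{K}
K_\phi(E)&=1-\tilde n_\phi\Big(\frac{E-\mu}T\Big)
-\tilde n_\phi\Big(\frac{E+\mu}T\Big)\nonumber\\
&=\tilde n_\phi\Big(\frac{\mu-E}T\Big)-\tilde n_\phi\Big(\frac{\mu+E}T\Big)
\in\Big(0,\min\Big\{1,\frac{3E}{2T}\Big\}\Big].
\end{align}
By (\ref{match})--(\ref{Omega}),
$2\,\partial\Omega/\partial M_f=\sigma_f-\Sigma_f$, where
\begin{equation}\label{gap}
\Sigma_f=\frac{6M_f}{\pi^2}\int_{M_f}^{E_*(M_f^2)}dE\,\sqrt{E^2-M_f^2}\,
\big[\chi K_\phi+(1-\chi)K_1\big].
\end{equation}
Thus $0\le\Sigma_f\le3M_fJ_0(M_f^2)/(2\pi^2)$, which is bounded. Since $V_{st}$
is superlinear, a minimum exists.

At a minimum $\partial\Omega/\partial M_f\ge0$, even on the boundary $M_f=0$, so
$\sigma_f\ge\Sigma_f\ge0$ for all flavors. Equation (\ref{spa}) then gives
$M_f\ge m_f+G\sigma_f>0$. The minimum is therefore interior in $M$, so that
$\sigma_f=\Sigma_f>0$ and $M_f>m_f$. By (\ref{spa}) the masses are bounded
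uniformly in $x$. Finally (\ref{K}) gives $\sigma_f\to0$ as $T\to\infty$,
uniformly in the $\mu_f$. This proves (a).

\subsection{Density of states}

\noindent\textbf{Lemma 1.} \emph{For $M\ge m_f$, the ratio $N_f(E;M)/E^3$ is
nondecreasing in $E$ and lies in $[0,1/(3\pi^2)]$.}

\smallskip\noindent\emph{Proof.} Put $t=uE^2$ and
$\ell(u)=4\int_{\sqrt u}^1de\,\sqrt{e^2-u}$. By (\ref{match}), the condition
$E<E_*(uE^2)$ is equivalent to $E^2\ell(u)<J_0(uE^2)$. Therefore
\begin{align}
\frac{3\pi^2N_f}{E^3}=\frac32\int_0^1du\,&\sqrt{1-u}\;\Theta(uE^2-m_f^2)
\nonumber\\
&\times\Big[1-\Theta(M^2-uE^2)\,\Theta\big(J_0(uE^2)-E^2\ell(u)\big)\Big].
\nonumber
\end{align}
Since $J_0$ is nonincreasing, the first step function and the bracket are both
nondecreasing in $E$ at fixed $u$. Both lie in $[0,1]$. \hfill$\square$

\smallskip
The functions $E^\delta\chi$ and $1-\chi$ are nondecreasing, and
$3-\delta\ge5/3$. Hence
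\begin{equation}\label{growth}
\chi N_f/E^{5/3}\quad\text{and}\quad(1-\chi)N_f/E^3
\quad\text{are nondecreasing.}
\end{equation}

\subsection{An inequality for a single species}

For a function $P(x)$ and a vector $a$, define
\begin{equation}
Q_c[P](a)=(a\cdot\nabla)^2P-2\,a\cdot\nabla P+c\,x\cdot\nabla P .
\end{equation}
This expression is linear in $P$. If $H$ is positive definite, minimization over
$a$ shows that $Q_c[p]\ge0$ for all $a$ is equivalent to
$\nabla p\cdot H^{-1}\nabla p\le cw$.

Let $q(y)=\phi\,\partial_\phi F_\phi$ be the probability that $j$ equals $1$ or
$2$, and set $\Pi=\int q\,dN$. Then $\phi\,\partial_\phi P=T\Pi$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $P=P[N,\phi]$, where
$0\le N\le\mathrm{const}\cdot E^3$ and $N/E^d$ is nondecreasing for some $d>0$.
For all $a=(a_T,a_\mu)$:}
\begin{enumerate}
\item[(i)] $Q_c[P](a)\ge0$ \emph{for $c\ge1/d$;}
\item[(ii)] $Q_1[P](a)+\theta\,\Pi\,(2a_T-T)\ge0$ \emph{for $d=5/3$ and
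$0\le\theta\le0.54$.}
\end{enumerate}
Part (i) extends the classical ideal gas bound \cite{Taub}. Part (ii) says that
the inequality $Q_1\ge0$ survives the removal of an entropy density $\theta\Pi$.

\smallskip\noindent\emph{Proof.} Every term is an integral of $N$ against a
smooth, exponentially decaying function. Smoothing $N$ by convolution in $\ln E$
preserves the hypotheses, so we may assume that $g=dN/dE$ exists, with
$Eg\ge d\cdot N$. Points where $g=0$ have $N=0$ and do not contribute. Below,
primes denote $y$ derivatives and integrals run over $E>0$.

Set $z=a_Ty+a_\mu$. Differentiating (\ref{P}) and integrating by parts gives
\begin{equation}\label{der}
(a\cdot\nabla)^2P=\int\frac{gvz^2}T,\qquad
a\cdot\nabla P=\int\frac{Nvz}T,\qquad
x\cdot\nabla P=\int\frac{NvE}T\ge0 .
\end{equation}
Thus $Q_{1/d}\ge\int Nv\,(zd-E)^2/(TEd)\ge0$, which proves (i).

For (ii) we need three facts about $q$ and $r=q''/v$:
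\begin{equation}\label{facts}
y\,q'\le0,\qquad q'^2\le qv,\qquad -\tfrac12\le r\le1 .
\end{equation}
Let $I$ be the indicator of $j\in\{1,2\}$. Then $q'=-\mathrm{Cov}(I,j)$ and
$q''=\langle(I-q)(j-\langle j\rangle)^2\rangle$. These give $q'^2\le qv$ and
$r\le1$. Next put $\xi=2\cosh y-2\ge0$, $b=1+3\phi\in[1,4]$ and $D=\xi+b$. Then
\begin{align}
q&=\frac{b-1}D,\qquad
q''=(b-1)\left[\frac{2\xi(\xi+4)}{D^3}-\frac{\xi+2}{D^2}\right],\nonumber\\
v&=\frac1{\xi+4}+\frac{(\xi+2)(b-2)+4}{D^2}.\nonumber
\end{align}
The formula for $q$ shows that $yq'\le0$. Moreover
\begin{align}
(\xi+4)D^3(2q''+v)={}&b(b-4)^2+3(20b-b^2-16)\,\xi\nonumber\\
&+(b-1)(28-b)\,\xi^2+3(b-1)\,\xi^3 .\nonumber
\end{align}
Every coefficient is nonnegative for $1\le b\le4$, so $r\ge-1/2$.

Since $a_T=T\,\partial z/\partial E$, integration by parts gives
\[
T\Pi=-\int Nq',\qquad a_T\Pi=\int z\left(gq'+\frac{Nq''}T\right).
\]
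The left side of (ii) is therefore
\[
L=\int\left[\frac{gvz^2}T
-2z\left(\frac{Nv(1-\theta r)}T-\theta gq'\right)+\frac{NvE}T\right]
-\theta T\Pi .
\]
We minimize the integrand over $z$ at each $E$. We then use $N/g\le3E/5$ and
$\int gq'^2/v\le\Pi$ to obtain
\begin{equation}\label{L1}
L\ge\int\frac{NvE}T\left[1-\frac35(1-\theta r)^2\right]
+\theta\int Nq'\,(3+\theta-2\theta r).
\end{equation}
By (\ref{facts}), $0<3+\theta-2\theta r\le3+2\theta$. The last term is thus at
least $-\theta(3+2\theta)\int Nk$, where $k=-q'\,\Theta(y)$ is continuous and
nonnegative. Since $\partial_E(EN)\ge8N/3$,
\[
\frac83\int Nk\le\int k\,\partial_E(EN)=\int\frac{NvE}T\,r\,\Theta(y).
\]
Inserting this in (\ref{L1}) gives
\begin{equation}
L\ge\int\frac{NvE}T\left[1-\frac35(1-\theta r)^2
-\frac38\,\theta(3+2\theta)\,r\,\Theta(y)\right].
\end{equation}
Take $\theta=0.54$. For $-1/2\le r\le0$, the subtracted terms total at most
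$\frac35(1.27)^2<0.97$. For $0\le r\le1$ their sum is convex in $r$. It equals
$0.6$ at $r=0$ and is at most $0.12696+0.8262<0.96$ at $r=1$. Hence $L\ge0$.
Since $L$ is affine in $\theta$ and is nonnegative at $\theta=0$ by (i), part
(ii) follows. \hfill$\square$

\subsection{Stability and causality}

By (a), the minimization of $\Omega$ may be restricted to $M_f\ge m_f$. For such
fixed masses and fixed $\phi$, all counting functions are nondecreasing by
(\ref{growth}). The first formula in (\ref{der}) and the first condition in
(\ref{adm}) show that $-\Omega$ is then convex in $x$. Its Hessian is positive
definite, because $z$ cannot vanish for all three flavors on the supports of the
$dN_f$ unless $a=0$. Thus $p$ is a supremum of convex functions and is convex.

Let $p$ be twice differentiable at $x_0$, and let $\hat p(x)=-\Omega$ with the
fields frozen at a minimum for $x_0$. Then $p\ge\hat p$, with equality at $x_0$.
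The gradients therefore agree at $x_0$, and $H$ is at least the Hessian of
$\hat p$. It suffices to prove $Q_1[\hat p]\ge0$ at $x_0$.

Let $\mathcal S_g=-\partial_T\,\mathcal U$. The gluonic contribution is
\begin{equation}\label{Qg}
Q_1[-\mathcal U](a)=-a_T^2\,\partial_T^2\,\mathcal U-\mathcal S_g\,(2a_T-T).
\end{equation}
If $\mathcal S_g\ge0$, the second condition in (\ref{adm}) bounds (\ref{Qg})
below by $\mathcal S_g(a_T-T)^2/T\ge0$. Each quark and antiquark term is
nonnegative by (\ref{growth}) and Lemma 2(i).

Now suppose that $\mathcal S_g<0$, as happens at low $T$ for both standard
potentials. Let $\Pi$ denote the sum over the six species coupled to the loop.
At the minimum $\phi\,\partial_\phi\Omega\le0$, also at the endpoints of
$[0,1]$, so $\phi\,\partial_\phi\,\mathcal U\le T\Pi$. The third condition in
(\ref{adm}) now gives
\begin{equation}\label{Sg}
-\mathcal S_g=\theta'\Pi\qquad\text{with}\qquad0<\theta'\le0.54 .
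\end{equation}
Hence (\ref{Qg}) is at least $\theta'\Pi(2a_T-T)$. We distribute this term among
the coupled species and apply Lemma 2(ii) to each of them. The uncoupled species
are covered by Lemma 2(i). In both cases, therefore, $Q_1[\hat p]\ge0$.

The entropy of a single level, $F_\phi-yF_\phi'$, is positive and even in $y$.
For $y\ge0$ it is at least $F_\phi\ge1-e^{-F_\phi}\ge q$. The quark entropy is
thus positive and at least $\Pi$, and (\ref{Sg}) gives $\mathcal S>0$. It follows
that $0<\nabla p\cdot H^{-1}\nabla p\le w$, that is, $0<c_s^2\le1$.

Without the loop, the two terms of each species in (\ref{Omega}) combine into
$P[N_f,1]$. Lemmas 1 and 2(i) with $d=3$ then give $Q_{1/3}[\hat p]\ge0$. This
proves (b).

\subsection{Polyakov potentials and high temperature limits}

Let $\tau=T/T_0$. The polynomial potential \cite{Ratti} is
\begin{align}
-\mathcal U/T_0^4&=\tfrac12\phi^2
\left(A\tau^4-1.95\,\tau^3+2.625\,\tau^2-7.44\,\tau\right),\nonumber\\
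A&=6.75+0.5\,\phi-3.75\,\phi^2\ge3.5 .\nonumber
\end{align}
With $\theta=1/2$, the three conditions (\ref{adm}) reduce to the nonnegativity
of
\begin{gather}
12A\tau^2-11.7\,\tau+5.25,\qquad 8A\tau^3-5.85\,\tau^2+7.44,\nonumber\\
(20.25+1.25\,\phi-7.5\,\phi^2)\,\tau^2-3.9\,\tau+2.625 .\nonumber
\end{gather}
The quadratics have leading coefficients of at least $42$ and $14$, and hence
negative discriminants. In the cubic, the negative term is smaller than the
constant for $\tau\le1$ and smaller than the leading term for $\tau\ge1$.

The logarithmic potential \cite{Roessner} is
\[
-\mathcal U/T_0^4=\tfrac12\phi^2
\left(3.51\,\tau^4-2.47\,\tau^3+15.2\,\tau^2\right)-1.75\,\tau B(\phi),
\]
with $B=-\ln[(1-\phi)^3(1+3\phi)]$. We have
$B'=12\phi/[(1-\phi)(1+3\phi)]\ge9\phi$, so $B\ge4.5\,\phi^2$. By the
Cauchy-Schwarz inequality,
\[
\frac{(\phi B')'}{B'}=\frac1{1-\phi}+\frac1{1+3\phi}
\ge\frac{(1+\sqrt3)^2}4>\frac1{0.54},
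\]
so $B\le0.54\,\phi B'$. With $\theta=0.54$, the conditions (\ref{adm}) reduce to
the nonnegativity of
\begin{gather}
42.12\,\tau^2-14.82\,\tau+30.4,\qquad
\tfrac12\phi^2(28.08\,\tau^3-7.41\,\tau^2)+1.75\,B,\nonumber\\
\tfrac12\phi^2\tau\,(10.2492\,\tau^2-4.7424\,\tau+13.984)
+1.75\,(0.54\,\phi B'-B).\nonumber
\end{gather}
Both quadratics have negative discriminants. The second expression is at least
$(7.875-3.705)\phi^2$. Both potentials are thus admissible.

For bounded $M$, equation (\ref{N}) gives $3\pi^2N_f=E^3+O(1+E)$. The quark
pressure divided by $T^4$ therefore converges, uniformly in $\phi$, to a
continuous function equal to $7\pi^2/20$ at $\phi=1$. This function is
nondecreasing, because $\partial_\phi F_\phi>0$.

The ratio $-\mathcal U/T^4$ tends to $u(\phi)=A\phi^2/2$ or $1.755\,\phi^2$ for
each $\phi<1$, and is uniformly at most $u(\phi)+o(1)$. In both cases $u$ is
strictly increasing on $[0,1]$. The other terms of $\Omega$ are bounded. Hence
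$\phi\to1$ and $p/T^4\to7\pi^2/20+u(1)$.

Finally, $\chi N_f=O(E^{3-\delta})$ and
$|\partial_\phi F_\phi'|\le\mathrm{const}\cdot e^{-|y|}$. By (\ref{P}), the quark
term in $\partial_\phi\Omega$ is $O(T^{4-\delta})$. For the polynomial potential,
$\partial_\phi\,\mathcal U=1.95\,T_0T^3+O(T^2)$ at $\phi=1$. If $\delta>1$, then
$\partial_\phi\Omega>0$ at $\phi=1$ for large $T$, so the minimum has $\phi<1$.
This proves (c). \hfill$\square$

\subsection{Comparison with other prescriptions}

For the PV vacuum (\ref{pv}), $E_*(t)\ge E_0=\Lambda/\sqrt2$ for all $t$. This
is clear for $t\ge E_0^2$. On $[0,E_0^2]$, consider
\[
J_0^{PV}(t)-4\int_{\sqrt t}^{E_0}dE\,\sqrt{E^2-t}.
\]
It vanishes at $t=0$ and is positive at $t=E_0^2$. Its second derivative,
$\Lambda^4/[t(t+\Lambda^2)^2]-E_0/[t\sqrt{E_0^2-t}\,]$, is negative, so it is
nonnegative throughout. Thus $N_f$ is exactly the free counting function of mass
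$M$ for $E<E_0$. At $T=0$ our potential therefore agrees with that of
\cite{Moreira} for $|\mu_f|\le E_0$, which is about $600$ MeV for set III.

The cutoff (\ref{match}) is also the mildest one of its kind. Take $\delta=0$,
and replace the sharp cutoff in (\ref{gap}) by any weight
$0\le\omega(E;M)\le1$ that gives the same vacuum. Since $K_\phi$ increases
with $E$,
\[
\big[\omega-\Theta(E_*-E)\big]\big[K_\phi(E)-K_\phi(E_*)\big]\ge0 .
\]
Integration with $\sqrt{E^2-M^2}$ gives $\Sigma^{\omega}\ge\Sigma$, as in the
bathtub principle \cite{Lieb}. Also $\Sigma\ge\Sigma^{\mathrm{unreg}}$, the
value for an unregularized medium. Among these schemes, (\ref{gap}) is therefore
closest to $\Sigma^{\mathrm{unreg}}$ at every $M$, $\phi$, $T$ and $\mu$.

The scheme of \cite{Moreira} does not share the convexity in (b). At $T=0$ and a
common $\mu$, its total quark density is
\begin{gather}
n=\frac1{\pi^2}\sum_f\Big[(\mu^2-M_f^2)_+^{3/2}+R(\mu^2-\Lambda^2)
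-R(\mu^2-\Lambda^2-M_f^2)\Big],\nonumber\\
R(X)=X_+^{3/2}+\tfrac32\Lambda^2X_+^{1/2}.\nonumber
\end{gather}
Put $m_f=\eta\,\hat m_f$ and $\mu^2=\Lambda^2+\eta^2\zeta$ with $\zeta>0$.
Consider any chirally restored family of solutions, meaning one with $M_f\to0$ as
$\eta\to0$. The in-medium gap integral tends to
$J_0^{PV}(0)-2\Lambda^2=-\Lambda^2$. Equation (\ref{spa}) then gives
$M_f=Zm_f+o(\eta)$, with $Z^{-1}=1+3G\Lambda^2/(2\pi^2)$. Consequently
\begin{equation}
n=\frac{3\Lambda^3}{\pi^2}+\frac{3\Lambda^2\eta}{2\pi^2}
\sum_f\Big[\zeta^{1/2}-(\zeta-Z^2\hat m_f^2)_+^{1/2}\Big]+o(\eta).
\end{equation}
The sum is positive and tends to zero as $\zeta\to\infty$. For sufficiently
small nonzero current masses, the density in the restored phase therefore drops
between two chemical potentials just above $\Lambda$. The masses there also lie
below the current ones, since $Z<1$.

\section{Conclusions}

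A covariant vacuum regularization is compatible with stable and causal mean
field thermodynamics in which the dynamical masses never fall below the current
ones. The potential (\ref{Omega}) retains the three high temperature limits of
\cite{Moreira} and needs no new vacuum fit. It also removes the instability of
that scheme at high density. The proofs cover all temperatures and chemical
potentials, and they include the scheme of \cite{Bratovic}, without its vector
coupling, as a special case.

The results concern homogeneous scalar mean fields, and causality refers to the
thermodynamic speed of sound. The thermal cutoff acts in the rest frame of the
medium and is not itself a PV subtraction. We have not constructed in-medium
meson propagators. We have also not proved (b) for the prescription in which
$\phi\ne\overline\phi$ is a saddle point at $\mu\ne0$, because the pressure is
then no longer a supremum over the fields.

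\end{document}
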